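\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumitem}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\rm(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmn}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\MM}{\mathbb M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fp}{\mathfrak p}
\newcommand{\piet}{\pi_1^{\textup{\'et}}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
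\DeclareMathOperator{\trdeg}{trdeg}

\title{An exact G3-criterion for movable subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Halic gave sufficient conditions for a G2-subvariety, moving in a flat family with irreducible general isotropy, to be G3. We remove the G2-, flatness and isotropy hypotheses, and obtain a necessary and sufficient condition. If the members of a movable family on a projective manifold meet all divisors, then a given member is G3 exactly when its pre-image in one explicit finite cover is connected and its \'etale fundamental group surjects onto that of the manifold.

For the general member of an arbitrary movable family, we prove that G1 is equivalent to G2, and that G3 is equivalent to universal connectedness.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\hat X_Y$ be the formal completion of a complex projective variety $X$ along a connected closed subset $Y$. In the terminology of Hironaka--Matsumura~\cite{HM}, $Y$ is G1 if the regular functions on $\hat X_Y$ are constant, G2 if the formal rational functions form a finite extension of $\C(X)$, and G3 if they all belong to $\C(X)$. A G3-subset is \emph{universally connected}: its pre-image in every irreducible finite cover of $X$ is connected. The converse holds once G2 is known, see~\cite{BS}, and G2 is usually deduced from a group action or from positivity of the normal bundle.

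For subvarieties of homogeneous spaces, the basic results are due to Chow~\cite{Chow} and Faltings~\cite{Fal}; Koll\'ar~\cite{Kol1} treated Euclidean neighbourhoods. Halic~\cite[Theorem~3.1]{Hal} replaced the group action by a family $\cY=(Y_s)_{s\in S}$ which dominates a smooth variety $X$. He proved that $Y_o$ is G3, and that the cohomological dimension of $X\setminus Y_o$ is at most $\dim X-2$, under four assumptions:
\begin{itemize}
\item $Y_o$ is G2;
\item the family is flat, and the general fibre of $\cY\to X$, called isotropy space, is irreducible;
\item every divisor of $X$ meets the general member;
\item either $\piet(X)=\{1\}$, or $[Y_o]^2$ is numerically non-zero.
\end{itemize}
He verifies the first one for strongly movable local complete intersections, using~\cite{HalG2}. A topological counterpart, about fundamental groups of general members of smooth, chain connecting families with irreducible isotropy, is due to Koll\'ar~\cite{Kol2}.

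Our goal is to replace these sufficient conditions by an equivalence. We allow any irreducible dominating family with connected members; these may be singular, reducible, and of varying dimension. Let $\nu\colon\tilde X\to X$ be the normalization of $X$ in the algebraic closure of $\C(X)$ in $\C(\cY)$. It is an isomorphism precisely when the general isotropy is irreducible.

\begin{thmn}[\textit{cf.} Theorem~\ref{thm:g3}]
Let $Y_o$ be any member of a movable family on a smooth projective variety $X$.
\begin{enumerate}
\item If every prime divisor of $X$ meets the general member, the following are equivalent:
\begin{enumerate}[label={\rm(\alph*)}]
\item $Y_o$ is G3;
\item $\cd(X\setminus Y_o)\le\dim X-2$;
\item $\nu^{-1}(Y_o)$ is connected and $\piet(Y_o)\to\piet(X)$ is surjective.
\end{enumerate}
\item If any two members meet, then $Y_o$ is G3 if and only if $\nu^{-1}(Y_o)$ is connected.
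\end{enumerate}
\end{thmn}

This contains both cases of Halic's theorem, and G2 is now part of the conclusion. The condition on $\nu$ cannot be omitted, even when all his remaining assumptions hold at once (Example~\ref{ex:hilb}). For a special member, some assumption on the family is unavoidable (Example~\ref{ex:points}). For the general member, none is needed.

\begin{thmn}[\textit{cf.} Theorems~\ref{thm:general} and~\ref{thm:all}]
Consider any movable family on a normal projective variety $X$.
\begin{enumerate}
\item For general $s$, the ring $H^0(\hat X_{Y_s},\cO)$ is a ring of formal power series, and $\C(\hat X_{Y_s})$ is finite over the subfield generated by this ring and $\C(X)$.
\item All members are G2 if and only if the general member is G1.
\item All members are G3 if and only if the general member is universally connected.
\end{enumerate}
\end{thmn}

We give two applications. Connectedness theorems of Fulton--Hansen type on homogeneous varieties imply their G3-versions (Corollary~\ref{cor:homog}). A line on a smooth cubic threefold is G3 exactly when its normal bundle is $\cO(1)\oplus\cO(-1)$, although the general line is not even G1 (Corollary~\ref{cor:cubic}).

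Section~\ref{sct:mov} deals with finite covers, by an argument adapted from those of Chow and Halic. The main work is in Section~\ref{sct:formal}, which controls the transcendental formal functions. We show that they depend on a canonical set of algebraic functions, and that these are constant along the nearby general members. The criteria are deduced in Section~\ref{sct:crit}.

\section{Movable subvarieties and their \'etale neighbourhoods}\label{sct:mov}

\subsection{Background}

Varieties are irreducible and defined over $\C$, and all fields contain $\C$. Unless stated otherwise, $X$ is a normal projective variety of dimension $n\ge2$, and $K:=\C(X)$. A \emph{cover} is a finite surjective morphism from a normal variety. ``General'' refers to a dense Zariski open set, and ``near'' to the Euclidean topology. We use the following results.

\begin{enumerate}[label={\rm(B\arabic*)}]
\item\label{B1} (\cite{HM}, \cite[Corollary 9.10]{Bad}) Let $Y$ be a closed subset of a normal variety $Z$. Then $\C(\hat Z_Y)$ is the product of the rings attached to the connected components of $Y$. If $Y$ is connected, it is a field, and hence embeds into $\Frac\hat\cO_{Z,z}$ for each $z\in Y$.
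\item\label{B2} (\cite[(2.7)]{HM}, \cite[Theorem 9.11]{Bad}) If $f\colon Z'\to Z$ is a proper surjective morphism of varieties and $Y\subset Z$ is closed, then $\C(\hat Z'_{f^{-1}(Y)})$ is the total ring of fractions of $\C(Z')\otimes_{\C(Z)}\C(\hat Z_Y)$.
\item\label{B3} (Speiser, see \cite[Chapter V, \S2]{Har}) If $X$ is smooth, and $Y$ is G3 and meets every prime divisor, then $\cd(X\setminus Y)\le n-2$.
\end{enumerate}

By \ref{B1} and \ref{B2}, G3-subsets are universally connected. An \emph{\'etale neighbourhood} $(X',Y')$ of a connected closed subset $Y\subset X$ is a cover $f\colon X'\to X$, together with a connected component $Y'$ of $f^{-1}(Y)$, such that $f$ is \'etale along $Y'$ and maps it isomorphically onto $Y$. The next lemma goes back to Gieseker~\cite{Gie}; see also \cite[Chapter~9]{Bad}.

\begin{lemma}\label{lm:etale}
The \'etale neighbourhoods of $Y$ correspond, by taking function fields, to the finite extensions of $K$ contained in $M:=\C(\hat X_Y)$.
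\end{lemma}

\begin{proof}
For an \'etale neighbourhood we have $\hat X'_{Y'}=\hat X_Y$, so $\C(X')\subset M$. Conversely, let $f\colon X'\to X$ be the normalization of $X$ in a finite extension $K'\subset M$. Then $K'\otimes_KM$ is the product of the fields $M_i$ attached to the connected components $Y_i$ of $f^{-1}(Y)$. Tensoring with $\Frac\hat\cO_{X,x}$, for $x\in Y$, gives
\[
[M_i:M]=\sum_{x'\in Y_i\cap f^{-1}(x)}[\Frac\hat\cO_{X',x'}:\Frac\hat\cO_{X,x}].
\]
The multiplication $K'\otimes_KM\to M$ singles out a factor of degree one. Its component has exactly one point $x'$ over each $x$, and $\hat\cO_{X',x'}=\hat\cO_{X,x}$ by normality.
\end{proof}

\subsection{Mobility}

\begin{definition}
A \emph{movable family} on $X$ is an irreducible closed subset $\cY\subset S\times X$, with $S$ a quasi-projective variety, such that $\rho\colon\cY\to X$ is dominant and all the fibres $Y_s$, $s\in S$, are non-empty and connected.
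\end{definition}

\begin{remark}\label{rk:mov}\leavevmode
\begin{enumerate}
\item A proper closed subset $B\subset X$ does not contain the general member, because $\cY\setminus\rho^{-1}(B)$ dominates $S$. If $B$ meets the general member, it meets all of them, because $\cY\to S$ is proper.
\item Let $(X',Y'_o)$ be an \'etale neighbourhood of $Y_o$. A Euclidean neighbourhood of $Y'_o$ is mapped isomorphically onto one of $Y_o$, and the latter contains $Y_s$ for $s$ near $o$. So $Y_s$ has a \emph{lift} $Y'_s$, and $(X',Y'_s)$ is an \'etale neighbourhood of $Y_s$.
\end{enumerate}
\end{remark}

\subsection{The isotropy cover}

Let $\tilde K$ be the algebraic closure of $K$ in $\C(\cY)$, and let $\nu\colon\tilde X\to X$ be the corresponding cover. Its degree is the number of irreducible components of the general fibre of $\rho$. For a member $Y_o$, we consider the conditions
\begin{gather}
\nu^{-1}(Y_o)\text{ is connected};\tag{$\nu$}\label{nu}\\
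\piet(Y_o)\longrightarrow\piet(X)\text{ is surjective}.\tag{$\pi$}\label{pi}
\end{gather}
Both hold if $Y_o$ is universally connected. The following lemma shows that \eqref{nu} can replace the irreducibility of the isotropy in the argument of \cite[Theorem~3.1]{Hal}.

\begin{lemma}\label{lm:sheets}
Suppose $Y_o$ satisfies \eqref{nu}, and let $f\colon(X',Y'_o)\to(X,Y_o)$ be an \'etale neighbourhood.
\begin{enumerate}
\item If a closed subset $B'\subset X'$ misses one connected component of some $f^{-1}(Y_s)$, then $f(B')$ misses the general member.
\item If any two members meet, then $\deg f=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{B1} and \ref{B2}, $\tilde K\otimes_K\C(\hat X_{Y_o})$ is a field. Hence so is its finite $K$-subalgebra $\tilde K\otimes_K\C(X')$. The extension $\C(\cY)/\tilde K$ is regular, so $\C(\cY)\otimes_K\C(X')$ is a field too. Thus the generic fibre of $\cY':=\cY\times_XX'\to\cY$ is a single point. This morphism is open, because a cover of a normal variety is universally open \cite[14.4.4]{EGA}. Therefore $\cY'$ is irreducible.

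Let $\cY'_{\rm red}\to S'\to S$ be the Stein factorization. The variety $S'$ is irreducible and finite over $S$, and it parametrizes the connected components of the sets $f^{-1}(Y_s)$.

(i) The components which meet $B'$ form a proper closed subset of $S'$. Its image is a proper closed subset of $S$.

(ii) The pairs of components which meet each other form a closed subset of $S'\times S'$. It surjects onto $S\times S$, so it equals $S'\times S'$. Hence $f^{-1}(Y_o)=Y'_o$, and $\deg f=1$.
\end{proof}

\section{Formal functions along movable subvarieties}\label{sct:formal}

\subsection{A descent result}

A \emph{differential extension} of a finitely generated field $K$ is a field $M\supset K$, with commuting extensions of the partial derivatives $\partial_{x_i}$ attached to a transcendence basis $x$ of $K/\C$. We write
\[
\delta\xi:=\sum\partial_{x_i}\xi\cdot dx_i\in M\otimes_K\Omega_{K/\C}.
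\]
Contraction with $\delta$ extends all derivations of $K/\C$ to $M$, compatibly with brackets, so the notion does not depend on $x$. If $K'\subset M$ is finite over $K$, then $M$ is also a differential extension of $K'$. For algebraically independent $t=(t_1,\dots,t_r)$ in $M$, algebraic over $K$, put
\[
C_t:=\{\xi\in M\mid \delta\xi\in M\,dt_1+\dots+M\,dt_r\}.
\]
As the partial derivatives commute, $C_t$ is a differential extension of $\C(t)$.

Our example is $M=\C(\hat X_Y)$. A derivation of $K$ becomes regular on an affine open set after multiplication by a function, and then extends to the completion by continuity. Here $\ker\delta=\C$: after resolving the singularities of $X$, \ref{B1} and \ref{B2} embed $M$ into the fraction field of a power series ring.

We recall a standard fact about Wronskians.

\begin{lemma}\label{lm:wr}
Let $\Phi$ be the field of constants of a set of derivations of a field, and let $P$ be a subfield stable under them. Then $P$ and $\Phi$ are linearly disjoint over $P\cap\Phi$. In particular, $[P:L(P\cap\Phi)]\le[P\Phi:L\Phi]$ for every subfield $L\subset P$.
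\end{lemma}

\begin{proof}
Otherwise, take a shortest relation $\sum p_i\phi_i=0$, with $p_i\in P$, $p_1=1$, and $\phi_i\in\Phi$ linearly independent over $P\cap\Phi$. Its derivatives are shorter, hence trivial. So all $p_i$ belong to $P\cap\Phi$, a contradiction.
\end{proof}

The next statement says that, up to a finite extension, $M$ is generated over $K$ by functions of certain algebraic variables $t$, none of which can be dispensed with. It is a field-theoretic relative of the separate algebraicity arguments of \cite{SS,BER}. Step~3 is a version of the familiar construction of quotients by chains, \textit{cf.}~\cite{Cam}.

\begin{proposition}\label{prop:descent}
Let $M$ be a differential extension of $K$. There are algebraically independent $t_1,\dots,t_r\in M$, with $r\ge0$, which are algebraic over $K$ and have the following properties.
\begin{enumerate}
\item $M$ is finite over the compositum $KC_t$.
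\item Let $L$ be a finitely generated extension of $\C(t)$, and let $F\subset L$ be a subfield. Let $\Lambda$ be a differential extension of $L$, generated over $L$ by elements annihilated by $\Der(L/F)$. If there is a $\C(t)$-embedding $j\colon C_t\to\Lambda$ commuting with $\delta$, then $t_1,\dots,t_r$ are algebraic over $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T$ be a countably infinite set of indeterminates. Let $\MM$ be an algebraic closure of $M(T)$, and let $\LL\subset\MM$ be that of $K(T)$. Then $\delta$ extends uniquely to a derivation $\delta\colon\MM\to\MM\otimes_\LL\Omega_{\LL/\C}$ which equals $d$ on $\LL$. For any transcendence basis $B$ of $\LL/\C$, the formula $\delta\xi=\sum_{b\in B}\partial_b\xi\cdot db$ defines commuting derivations of $\MM$. For a subfield $F\subset\LL$, with algebraic closure $\bar F$, put
\[
F^\dagger:=\{\xi\in\MM\mid\delta\xi\text{ lies in the $\MM$-span of }dF\}.
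\]
If $B$ contains a transcendence basis $B_0$ of $\bar F$, then $F^\dagger$ is the field of constants of the $\partial_b$ with $b\notin B_0$, and it is stable under the other $\partial_b$. We have $F^\dagger\cap\LL=\bar F$.

For subfields of $\MM$, write $A\prec A'$ if $A$ lies in a finite extension of $LA'$, for some finitely generated $L\subset\LL$. This relation is transitive. Call a finitely generated field $F\subset\LL$ a \emph{base} if $M\prec F^\dagger$. The field $K$ is a base, so
\[
E:=\bigcap_{F\text{ base}}\bar F\ \subset\ \bar K.
\]
Call a $\C$-automorphism $\sigma$ of $\MM$ \emph{horizontal} if it preserves $\LL$ and commutes with $\delta$. It then preserves the relation $\prec$, and $\sigma(F^\dagger)=(\sigma F)^\dagger$.

\smallskip
\emph{Step 1: choice of $t$.} The automorphisms of $\MM/M(T)$ are horizontal and fix $M$. So they permute the bases and preserve $E$. Hence the minimal polynomial over $M$ of an element of $E$ has its coefficients in $E\cap M$. We can therefore choose a transcendence basis $t$ of $E$ inside $M$.

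\smallskip
\emph{Step 2: for a base $F$, every $g\in\Aut(\LL/\bar F)$ extends to a horizontal $\sigma$ with $M\prec\sigma M$.} By Lemma~\ref{lm:wr}, $\LL$ and $F^\dagger$ are linearly disjoint over $\bar F$. So $g$ extends to an automorphism of $\LL F^\dagger$ which is the identity on $F^\dagger$. As $F$ is a base, $\MM$ is algebraic over this field; let $\sigma$ be any extension to $\MM$. It commutes with $\delta$ on $\LL$. It does so on $F^\dagger$, because $\delta$ maps $F^\dagger$ into the $F^\dagger$-span of $dF$. Derivations extend uniquely to algebraic extensions, so $\sigma$ is horizontal.

Choose a finitely generated $L\supset KF$ in $\LL$ with $[LMF^\dagger:LF^\dagger]<\infty$. Choose $B$ containing transcendence bases of $F$ and of $L$. Then $LM$ is stable under all $\partial_b$. By Lemma~\ref{lm:wr}, it is finite over $LD$, where $D:=LM\cap F^\dagger$. Now $M\prec D=\sigma D\subset\sigma L\cdot\sigma M$, as required.

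Let $G$ be the group generated by the groups $\Aut(\LL/\bar F)$, with $F$ a base. By composition, every $g\in G$ has a horizontal extension $\sigma$ with $M\prec\sigma M$. Since $\sigma M\subset(gK)^\dagger$, the field $gK$ is a base.

\smallskip
\emph{Step 3: for some $g\in G$, the fields $\overline{gK}$ and $\bar K$ are algebraically independent over $E$.} Transcendence degrees being finite, we have $E=\bar F_1\cap\dots\cap\bar F_m$ for some bases $F_1=K,F_2,\dots,F_m$. Let $P$ be the algebraic closure of their compositum, and let $a$ be a finite tuple generating $K$. Choose $g\in G$ which maximizes $\trdeg(ga/P)$. For each $i$, there is an $h\in\Aut(\LL/\bar F_i)$ which sends a transcendence basis of $\bar F_i(ga)/\bar F_i$ to elements algebraically independent over $P$. Then
\[
\trdeg(hga/P)=\trdeg(ga/\bar F_i)\ge\trdeg(ga/P),
\]
and equality holds by maximality. As $\bar F_i$ is algebraically closed, the ideal of polynomial relations of $ga$ over $P$ is therefore defined over $\bar F_i$. Its smallest field of definition lies in every $\bar F_i$, hence in $E$. Thus $\trdeg(ga/P)=\trdeg(ga/E)$.

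\smallskip
\emph{Step 4: proof of} (i). Take $g$ as in Step~3. There is a finitely generated $L\supset K\cdot gK$ in $\LL$ such that $M$ lies in a finite extension of $L\,(gK)^\dagger$. Let $F$ be obtained by adjoining to $gK$ a transcendence basis of $L$ over $K\cdot gK$. Then $[MF^\dagger:KF^\dagger]<\infty$, and $\bar F$, $\bar K$ are still algebraically independent over $E$. Choose transcendence bases $(t,y)$ of $K(t)$ and $(t,z)$ of $\bar F$, and complete $(t,y,z)$ to a transcendence basis $B$ of $\LL$. The map $\delta$ sends $M$ into the $M$-span of $dt,dy$. So $M$ is stable under all $\partial_b$, and $M\cap F^\dagger=C_t$. Lemma~\ref{lm:wr} gives $[M:KC_t]<\infty$.

\smallskip
\emph{Step 5: proof of} (ii). Let $L,F,\Lambda,j$ be as in the statement, and let $\Phi\subset\Lambda$ be the field of constants of $\Der(L/F)$. The field $P:=L\cdot jC_t$ is stable under $\Der(L/\C)$, and $P\Phi=\Lambda=L\Phi$. By Lemma~\ref{lm:wr}, $P=L(P\cap\Phi)$.

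Let $u$ be a transcendence basis of $L/\C(t)$. The derivations $\partial_{u_k}$ annihilate $jC_t$. Lemma~\ref{lm:wr}, applied to $\C(u)$, shows that $u$ is algebraically independent over $jC_t$. Since $P$ is algebraic over $(jC_t)(u)$, there is an embedding $\iota\colon P\to\MM$ with $\iota j=\mathrm{id}$ and $\iota(u)\subset T$. It maps $L$ into $\LL$. It commutes with $\delta$, because it does so on $(jC_t)(u)$. Consequently,
\[
M\prec C_t\subset\iota P\subset\iota L\cdot(\iota F)^\dagger .
\]
So $\iota F$ is a base, and each $\iota t_i=t_i\in E$ is algebraic over $\iota F$.
\end{proof}

\subsection{First integrals}

A formal rational function cannot in general be pulled back by a non-dominant morphism, whose image may lie in the poles. For elements of $C_t$, dominance over the $t$-space suffices.

\begin{lemma}\label{lm:pull}
Let $h\colon W\to Z$ and $q=(t_1,\dots,t_r)\colon Z\to(\PP^1)^r$ be morphisms of smooth varieties, with $qh$ dominant. Let $W_1\subset W$ and $Z_1\subset Z$ be connected closed subsets with $h(W_1)\subset Z_1$. Then pull-back by $h$ is defined on the subfield $C_t\subset\C(\hat Z_{Z_1})$. It is a $\C(t)$-embedding into $\C(\hat W_{W_1})$ which commutes with $\delta$.
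\end{lemma}

\begin{proof}
Let $w\in W_1$, and let $R$, $R'$ be the local rings of $\hat Z_{Z_1}$ at $h(w)$ and of $\hat W_{W_1}$ at $w$. They are regular. Let $\fp$ be the kernel of $h^*\colon R\to R'$. It suffices to prove $C_t\subset R_\fp$, for all $w$. Indeed, the local pull-backs are then defined and glue, and the chain rule gives the compatibility with $\delta$.

Let $H$ be the closure of $h(W)$. The ring $R_\fp$ contains $O:=\cO_{Z,H}$. The $t_i$ belong to $O$ and are algebraically independent on $H$. Choose elements $u_k\in O$ such that some of them complete $t$ to a transcendence basis of $\C(H)$, and the others form a regular system of parameters of $O$. The partial derivatives with respect to $(t,u)$ form an $O$-basis of $\Der(O/\C)$, and they act on $R_\fp$.

Each $\partial_{t_i}$ preserves the maximal ideal of $O$. So it induces a derivation of $\C(H)$, which we extend to a derivation $\partial'_i$ of $\C(W)$. The chain rule gives $h^*\partial_{t_i}=\partial'_ih^*$ on $R_\fp$. Hence $\partial_{t_i}$ preserves $\fp R_\fp$.

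Write $\xi\in C_t$ as $a/b$, with $a,b$ coprime in the factorial ring $R_\fp$. From $\partial_{u_k}\xi=0$ we get $b\,\partial_{u_k}a=a\,\partial_{u_k}b$, so $\partial_{u_k}$ preserves $bR_\fp$. Suppose $b\in\fp R_\fp$. Then all the derivatives $\partial_t^\alpha\partial_u^\beta b$ lie in $\fp R_\fp$. They generate a non-zero proper ideal of $R_\fp$, stable under $\Der(O/\C)$. But a non-zero element of $R$ is a non-zero power series in local coordinates at $h(w)$, so one of its iterated derivatives is a unit. This contradiction proves $\xi\in R_\fp$.
\end{proof}

\begin{theorem}\label{thm:integrals}
Let $Y_o$ be any member of a movable family. Let $t_1,\dots,t_r$ be given by Proposition~\ref{prop:descent} for $M=\C(\hat X_{Y_o})$, and let $(X',Y'_o)$ be the \'etale neighbourhood with function field $K(t)$. Then the $t_i$ are regular along $Y'_s$, for general $s$ near $o$.

In particular, if $Y_o$ is not G2, then some \'etale neighbourhood of $Y_o$ carries a non-constant rational function which is regular along the lifts of the nearby general members.
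\end{theorem}

\begin{proof}
If $r=0$, then $C_t=\C$ and $Y_o$ is G2. Suppose $r\ge1$. Let $\mu\colon Z\to X'$ be a projective resolution on which $t$ defines a morphism $q\colon Z\to Q:=(\PP^1)^r$. For $s$ near $o$, put $Z_s:=\mu^{-1}(Y'_s)$. It is a connected component of the pre-image of $Y_s$ in $Z$, and $M=\C(\hat Z_{Z_o})$ by \ref{B2}.

We examine the irreducible components of $\cY\times_XZ\subset S\times Z$. Those which do not dominate $S$ have empty general fibre. Those which miss $\{o\}\times Z_o$ also miss $\{s\}\times Z_s$ for $s$ near $o$, by properness. We discard both kinds.

\smallskip
\emph{Claim.} If a remaining component dominates $Q$, then its general fibre over $S$ has finite image in $Q$.

Let $W$ be a resolution of this component, with induced morphism $h\colon W\to Z$, and let $W\to S_1\to S$ be the Stein factorization. There is a point $o_1\in S_1$ over $o$ whose fibre $W_1$ meets $h^{-1}(Z_o)$. As $W_1$ is connected, $h(W_1)\subset Z_o$. Lemma~\ref{lm:pull} embeds $C_t$ into $\Lambda:=\C(\hat W_{W_1})$. By \ref{B2}, $\Lambda$ is generated over $\C(W)$ by $\hat\cO_{S_1,o_1}$, and this ring is annihilated by $\Der(\C(W)/\C(S_1))$, by continuity. Proposition~\ref{prop:descent}(ii) shows that the $h^*t_i$ are algebraic over $\C(S)$. This proves the claim.

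\smallskip
Let $Q_\infty\subsetneq Q$ be a closed subset which contains $Q\setminus\mathbb A^r$ and the images of the components not dominating $Q$. For general $s$ near $o$, the set $q(Z_s)\setminus Q_\infty$ is finite, by the claim. It is non-empty, by Remark~\ref{rk:mov}(i) applied to the image of $q^{-1}(Q_\infty)$ in $X$. Since $q(Z_s)$ is connected, it is a single point of $\mathbb A^r$. So the $t_i$ are regular along $\mu^{-1}(Y'_s)$, and hence along $Y'_s$, because $X'$ is normal.
\end{proof}

\subsection{The general member}

\begin{theorem}\label{thm:general}
For every movable family, there is an integer $r\ge0$ with the following properties.
\begin{enumerate}
\item For general $s$, one has $H^0(\hat X_{Y_s},\cO)=\C[[t_1,\dots,t_r]]$, with $t_i$ algebraic over $K$, and $\C(\hat X_{Y_s})$ is finite over $K\cdot\Frac\C[[t_1,\dots,t_r]]$.
\item If $r=0$, all members are G2. If $r>0$, the general member is neither G1 nor G2.
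\end{enumerate}
\end{theorem}

\begin{proof}
Let $r$ be the largest integer for which some member $Y_{s_0}$ has an \'etale neighbourhood $f\colon(X',Y')\to(X,Y_{s_0})$ with algebraically independent functions $t_1,\dots,t_r\in\C(X')$, regular along $Y'$. Fix such data.

(i) Consider those $s$ for which some connected component of $f^{-1}(Y_s)$ maps injectively to $X$, and lies in the open set where $f$ is \'etale and $t$ is regular. Such a component maps onto $Y_s$, as $f$ is open and closed, so it defines an \'etale neighbourhood. These $s$ form a constructible set, because the components are the fibres of the Stein factorization of $\cY\times_XX'\to S$. This set contains all points near $s_0$, hence a dense Zariski open set.

Let $o$ be general, let $Y'_o$ be such a component, and put $M:=\C(\hat X_{Y_o})$. Let $t'$ be the tuple which Proposition~\ref{prop:descent} attaches to $M$. Consider the \'etale neighbourhood of $Y_o$ with function field $\C(X')(t')$. On it, both $t$ and $t'$ are regular along the lift of a nearby general member, by Theorem~\ref{thm:integrals}. By the maximality of $r$, the tuple $t'$ is algebraic over $\C(t)$. Hence $C_{t'}\subset C_t$, and $M$ is finite over $KC_t$.

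After subtracting constants, the $t_i$ vanish on $Y'_o$. So power series in $t$ converge in $A:=H^0(\hat X_{Y_o},\cO)$. By Remark~\ref{rk:mov}(i), $Y'_o$ contains a smooth point of $X'$ at which $t$ is part of a coordinate system $(t,u)$. Thus
\[
\C[[t]]\subset A\subset\C[[t,u]],\qquad M\subset\Frac\C[[t,u]].
\]
The constants of the $\partial_{u_k}$ in the last field form $\Frac\C[[t]]$. Therefore $C_t=\Frac\C[[t]]$ and $A\cap C_t=\C[[t]]$.

Suppose there is an $a\in A\setminus C_t$; we may assume that it vanishes on $Y_o$. Then $M$ contains the field of Laurent series $\C((a))$, and $\partial_{u_k}a\ne0$ for some $k$. The derivation $(\partial_{u_k}a)^{-1}\partial_{u_k}$ annihilates $C_t$ and acts on $\C((a))$ as $d/da$. By Lemma~\ref{lm:wr}, these two fields are linearly disjoint over $\C$. So $M/C_t$ has infinite transcendence degree, a contradiction. Hence $A=\C[[t]]$.

(ii) The first assertion follows from Theorem~\ref{thm:integrals} and the definition of $r$. The second follows from (i).
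\end{proof}

\section{The G3-criterion and applications}\label{sct:crit}

\subsection{The criterion}

\begin{theorem}\label{thm:g3}
Let $Y_o$ be any member of a movable family on $X$.
\begin{enumerate}
\item Suppose $X$ is smooth and every prime divisor meets the general member. If \eqref{nu} holds, the image of $\piet(Y_o)$ has finite index in $\piet(X)$, and $Y_o$ lifts to a G3-subset of the corresponding \'etale cover. Moreover,
\[
Y_o\text{ is G3}\iff\cd(X\setminus Y_o)\le n-2\iff\text{\eqref{nu} and \eqref{pi} hold}.
\]
\item Suppose any two members meet. Then $Y_o$ is G3 if and only if \eqref{nu} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Claim.} Suppose that \eqref{nu} holds, and that every rational function on $X$ which is regular along the general member is constant. Then $Y_o$ is G2.

Otherwise, Theorem~\ref{thm:integrals} yields an \'etale neighbourhood $f\colon X'\to X$ of $Y_o$ and a non-constant $t_1\in\C(X')$, whose polar locus $B'$ misses some lift $Y'_s$. By Lemma~\ref{lm:sheets}(i), $f(B')$ misses the general member. The coefficients of the characteristic polynomial of $t_1$ over $K$ are regular outside $f(B')$, hence constant. So $t_1$ is constant, a contradiction.

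\smallskip
(i) Assume \eqref{nu}. A non-constant rational function has a polar divisor, so the claim applies and $Y_o$ is G2. Let $f\colon(X',Y'_o)\to(X,Y_o)$ be the \'etale neighbourhood with function field $\C(\hat X_{Y_o})$. It dominates all the others, and $Y'_o$ is G3 in $X'$. By Lemma~\ref{lm:sheets}(i), the branch locus of $f$ misses the general member. By purity it is empty or a divisor, so $f$ is \'etale. Every open subgroup of $\piet(X)$ containing the closed subgroup $H:=\operatorname{im}\piet(Y_o)$ defines an \'etale neighbourhood of $Y_o$. So $X'$ corresponds to the smallest such subgroup, which must be $H$. In particular, \eqref{nu} and \eqref{pi} imply G3.

If $Y_o$ is G3, then $\cd(X\setminus Y_o)\le n-2$, by \ref{B3} and Remark~\ref{rk:mov}(i).

This bound in turn implies universal connectedness, hence \eqref{nu} and \eqref{pi}; the argument is standard. Suppose the pre-image of $Y_o$ in a cover $X'$ is the disjoint union of non-empty closed sets $Y_1,Y_2$. Put $U_i:=X'\setminus Y_i$, and let $\mathcal F$ be a coherent sheaf on $X'$. Then $H^{n-1}(U_1\cap U_2,\mathcal F)=0$ by assumption, and $H^n(U_i,\mathcal F)=0$ by Lichtenbaum's theorem, since $U_i$ is not complete. The Mayer--Vietoris sequence gives $H^n(X',\mathcal F)=0$, which is false for the dualizing sheaf.

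\smallskip
(ii) We know that \eqref{nu} is necessary; assume that it holds. A rational function which is regular along the general members is constant on each of them. These constants agree, because the members meet, so the function is constant. By the claim, $Y_o$ is G2. By Lemmas~\ref{lm:etale} and~\ref{lm:sheets}(ii), it is G3.
\end{proof}

\begin{remark}
If the general isotropy is irreducible, \eqref{nu} is automatic. In a flat family with $[Y_o]^2$ numerically non-zero, any two members meet. We thus obtain both cases of \cite[Theorem~3.1]{Hal} without the G2-hypothesis. In the second case, the G3-property does not even require the hypothesis on divisors. Likewise, the existence of an \'etale cover in which $Y_o$ becomes G3, proved in \cite[Corollary~3.3]{Hal}, holds without strong mobility and for arbitrary singularities.
\end{remark}

For the family as a whole, no side condition is needed.

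\begin{theorem}\label{thm:all}
For any movable family on $X$, the following are equivalent:
\begin{enumerate}[label={\rm(\alph*)}]
\item all members are G3;
\item the general member is G3;
\item the general member is universally connected;
\item the general member $Y_s$ satisfies \eqref{nu}, and $\piet(Y_s)\to\piet(U)$ is surjective for every Zariski open set $U\subset X$ containing $Y_s$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are clear. We have (c)$\Rightarrow$(d), because a connected \'etale cover of $U$ extends to a cover of $X$.

Assume (d). Let $f\colon X'\to X$ be an \'etale neighbourhood of an arbitrary member $Y_o$. It is also an \'etale neighbourhood of the nearby general members, which satisfy \eqref{nu}. By Lemma~\ref{lm:sheets}(i), the complement $U$ of the branch locus contains the general member. A nearby general $Y_s$ therefore lifts to the connected \'etale cover $f^{-1}(U)\to U$, and (d) forces $\deg f=1$. By Lemma~\ref{lm:etale}, $K$ is algebraically closed in $\C(\hat X_{Y_o})$, for every $o$.

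Suppose $r>0$ in Theorem~\ref{thm:general}. Then the power series $(1+t_1)^{1/m}$, $m\ge1$, all belong to $K$. This is impossible, since the divisor of $1+t_1$ is non-zero. So $r=0$, and all members are G2, hence G3.
\end{proof}

\subsection{Examples}

\subsubsection{Morphisms to homogeneous varieties}

\begin{corollary}\label{cor:homog}
Let a connected algebraic group $G$ act transitively, with connected stabilizers, on a projective variety $P$, and let $Z\subset P$ be a closed subvariety. Let $\phi\colon X\to P$ be a morphism from a projective variety, not necessarily normal. If $\phi^{-1}(gZ)$ is non-empty and universally connected for all $g\in G$, then $\phi^{-1}(Z)$ is G3 in $X$.
\end{corollary}

\begin{proof}
By \ref{B2}, we may normalize $X$. The action $G\times Z\to P$ is equivariant, hence flat. Its fibres are torsors over $Z$ under a stabilizer, so they are irreducible. Thus $(G\times Z)\times_PX\subset G\times X$ is irreducible and dominates $X$. It is a movable family, and Theorem~\ref{thm:all} applies.
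\end{proof}

The hypotheses of connectedness theorems are usually dimension bounds which are unaffected by translations and by covers, so the corollary applies to them. For instance, let $\Pi=\prod_i\PP^{n_i}$, with partial projections $p_J$, and let $\phi\colon X\to\Pi\times\Pi$ satisfy
\[
\dim\,(p_J\times p_J)\phi(X)>\sum_{i\in J}n_i\quad\text{for all }J\neq\emptyset.
\]
Debarre~\cite{Deb} proved that the pre-image of the diagonal is non-empty and connected. By the corollary, it is G3. B\u{a}descu~\cite{BadD} obtained this with the bounds increased by $|J|-1$; see Caravantes--Perrin~\cite{CP} for further results on diagonals and Schubert varieties.

\subsubsection{Lines on cubic threefolds}

On a simply connected projective manifold of Picard number one, Theorem~\ref{thm:g3} says that a member of a movable family of positive-dimensional subvarieties is G3 exactly when it satisfies \eqref{nu}. This can happen for special members only.

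\begin{corollary}\label{cor:cubic}
Let $\ell$ be a line on a smooth cubic threefold $X$. Then $\ell$ is G3, or equivalently $\cd(X\setminus\ell)\le1$, if and only if its normal bundle is $\cO(1)\oplus\cO(-1)$.
\end{corollary}

\begin{proof}
We use the following facts from \cite{CG}, mainly from \S10. The lines form a movable family over a smooth projective surface $S$. The closure $D_\ell\subset S$ of the set of other lines meeting $\ell$ supports an ample divisor, so it is connected. It contains the point $[\ell]$ exactly when $\ell$ is of the second type, that is, has the stated normal bundle.

As $\rho$ is proper, $\nu$ is the finite part of its Stein factorization. So \eqref{nu} means that $\rho^{-1}(\ell)$ is connected. This set maps onto $\{[\ell]\}\cup D_\ell$ with connected fibres. Hence \eqref{nu} is equivalent to $[\ell]\in D_\ell$.
\end{proof}

The co-normal bundle of these lines has a positive summand, so the G2-criterion of~\cite{HalG2} does not apply to them. The other lines have trivial normal bundle. They are not G1, since $\rho$ identifies their formal neighbourhoods with those of fibres of $\cY\to S$.

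\subsubsection{Sharpness of the hypotheses}

The first example is in the spirit of the symmetric squares considered in~\cite{Kol2}. We use three points, in order to meet all divisors.

\begin{example}\label{ex:hilb}
\emph{There is a smooth G2-subvariety $Y$ of a simply connected projective manifold $X$, with $[Y]^2$ numerically non-zero, which belongs to a flat movable family whose members meet all divisors, and which is not G3.}

Let $V$ be the Grassmannian of lines in $\PP^4$. Its Hilbert schemes of points $V^{[2]}$ and $X:=V^{[3]}$ are smooth and unirational, hence simply connected. For a hyperplane $H\subset\PP^4$ and a point $p\notin H$, let $A_p\subset V$ be the threefold of lines through $p$, and let $B_H\subset V$ be the fourfold of lines in $H$. They are disjoint. Consider
\[
Y=Y_{p,H}:=A_p\times B_H^{[2]}\subset V\times V^{[2]}.
\]
The members through a general point $(\ell_1,\{\ell_2,\ell_3\})$ are given by $H=\langle\ell_2,\ell_3\rangle$ and $p\in\ell_1\setminus H$. So the family is movable, with irreducible general isotropy. Any two members meet, hence $Y$ is G3 in $V\times V^{[2]}$, by Theorem~\ref{thm:g3}(ii).

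The union map $V\times V^{[2]}\dashrightarrow X$ has degree three. It is defined and \'etale along $Y$, and it embeds $Y$. Thus $[\C(\hat X_Y):\C(X)]=3$, so $Y$ is G2 but not G3 in $X$.

We have $\dim X=18$ and $\dim Y=11$. Two general members meet in $X$ along a copy of $(\PP^2)^{[2]}$. This has the expected dimension $4$, so $[Y]^2$ is numerically non-zero. Clearly $Y$ meets the prime divisor of non-reduced subschemes. Any other prime divisor of $X$ determines a non-zero, symmetric, effective divisor of $V^3$, which is ample. It meets $A_p\times B_H\times B_H$ in codimension at most one, hence in a triple of distinct points. So $Y$ meets all divisors.
\end{example}

\begin{example}\label{ex:points}
\emph{Every subvariety $Y\subsetneq X$ is a special member of a movable family with $\nu=\mathrm{id}$.}

Let $\mathcal L$ be so ample that the sections $\sigma_1,\dots,\sigma_N$ of a basis of $H^0(\mathcal I_Y\otimes\mathcal L)$ have common zero set $Y$ and define a birational map. Let $\sigma_0\in H^0(\mathcal L)$ not vanish identically on $Y$. The graph $\cY\subset\PP^N\times X$ of $[\sigma_0:\dots:\sigma_N]$ is birational to $X$, and its fibre over $[1:0:\dots:0]$ is $Y$. The Stein factorization of $\cY\to\PP^N$ makes it a movable family, whose general member is a point.

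For $Y$ as in Example~\ref{ex:hilb}, we get a member which satisfies \eqref{nu} and \eqref{pi}, meets all divisors, and is not G3. So in Theorem~\ref{thm:g3}(i) it is not enough to impose the divisor condition on $Y_o$ alone.
\end{example}

\end{document}
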